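\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ew}{\mathcal{E}_{\{\omega\}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Surjectivity on Gevrey classes]{On the surjectivity of constant coefficient operators on Gevrey classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear partial differential operator $P(D)$ with constant coefficients need not be surjective on a Gevrey class $\Gamma^s(\R^n)$, and the answer need not be monotone in $s$. We give an algebraic criterion for surjectivity, in any number of variables and for every non-quasianalytic Roumieu class. To the symbol $P$ we attach a finite union $\Lambda(P)\subset[0,1]$ of closed intervals. We prove that $P(D)$ is surjective on the class with weight $\omega$ if and only if, for each component $[\alpha,\beta]$ of $\Lambda(P)$, either $\omega(t)=O(t^\alpha)$ or $t^\beta=o(\omega(t))$. The endpoints are computable rational numbers with denominators at most $(2m)^{O(n)}$, where $m$ is the order of the operator. It follows that the Gevrey indices for which surjectivity fails form a finite union of half-open intervals with rational endpoints. Every such union occurs in three variables.
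\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Gevrey and Roumieu classes}
For $s>1$, the \emph{Gevrey class} $\Gamma^s(\R^n)$ consists of the smooth functions $f$ that satisfy, on each compact set, $|\partial^\gamma f|\le C^{|\gamma|+1}(\gamma!)^s$ for some $C$ and all multi-indices $\gamma$. These classes belong to a larger scale~\cite{BMT90}. A \emph{weight} is a continuous increasing function $\omega:[0,\infty)\to[0,\infty)$ such that $\phi(\tau):=\omega(e^\tau)$ is convex and
\[
\omega(2t)=O(\omega(t)),\qquad \log t=o(\omega(t)),\qquad \int_1^\infty \frac{\omega(t)}{t^{2}}\,dt<\infty .
\]
Let $\phi^*(y):=\sup_{\tau\ge0}(y\tau-\phi(\tau))$. The \emph{Roumieu class} $\Ew(\R^n)$ consists of the smooth functions that satisfy, on each compact set, $|\partial^\gamma f|\le C\exp(\phi^*(C|\gamma|)/C)$ for some $C$ and all $\gamma$. The weight $t^{1/s}$ gives $\Gamma^s(\R^n)$.

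Every nonzero operator $P(D)$, $D=-i\partial$, is surjective on $C^\infty(\R^n)$. This is no longer true on Gevrey classes. Cattabriga~\cite{C81,C83} found that the heat operator in three variables is not surjective on $\Gamma^s(\R^3)$ for $s<2$. Braun~\cite{B93} showed that
\begin{equation}\label{braun}
\partial_1^4-\partial_2^2+i\partial_3
\end{equation}
fails to be surjective on $\Gamma^s(\R^3)$ exactly when $2\le s<6$. In this paper we identify such thresholds for an arbitrary operator.

\begin{assumption}
Throughout, $n\ge2$ and $P\in\C[z_1,\dots,z_n]$ has degree $m\ge1$.
\end{assumption}

\subsection{Defect exponents}
The thresholds are read off from the limits of the symbol under real translations and dilations.

\begin{notation}
We write $V(Q)\subset\C^n$ for the zero set of a polynomial $Q$, and $\|Q\|$ for the Euclidean norm of its coefficient vector. The set of polynomials of degree at most $m$ and norm $1$ is denoted by $\Sigma$. For $Q\ne0$, $x\in\R^n$ and $r>0$ we put
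\[
Q_{x,r}(z):=\frac{Q(x+rz)}{\|Q(x+r\,\cdot)\|}.
\]
This depends continuously on $(Q,x,r)$, and $(Q_{x,r})_{y,t}=Q_{x+ry,\,rt}$. For $z\in\C^n$ we write $\omega(z)$ for $\omega(|z|)$.
\end{notation}

\begin{definition}
A nonzero polynomial $W$ is \emph{defective} if $V(W)\cap\R^n$ is not Zariski dense in $V(W)$.
\end{definition}

For instance, $z_1+i$ and $z_1^2+z_2^2$ are defective, while $z_1^2$, $z_1^2+z_2^2-1$ and the nonzero constants are not.

\begin{definition}\label{def:Lambda}
A number $\sigma\in[0,1]$ is a \emph{defect exponent} of $P$ if there are $x_j\in\R^n$, $r_j>0$ and a defective polynomial $W$ such that
\begin{equation}\label{eq:exponent}
|x_j|\to\infty,\qquad \frac{\log r_j}{\log|x_j|}\to\sigma,\qquad P_{x_j,r_j}\to W .
\end{equation}
The set of defect exponents is denoted by $\Lambda(P)$.
\end{definition}

\section{Main results}
We address the following question, which goes back to Cattabriga~\cite{C81,C83}.

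\begin{problem}\label{prob}
Characterize, by an algebraic condition on $P$, the pairs $(P,s)$ for which $P(D):\Gamma^s(\R^n)\to\Gamma^s(\R^n)$ is surjective.
\end{problem}

Braun, Meise and Vogt~\cite{BMV94} showed that surjectivity is equivalent to an estimate for all plurisubharmonic functions on $V(P)$. What remained was to decide for which $P$ that estimate holds. To our knowledge, this had been done only in low dimensions and for special symbols, see Section~\ref{sec:prior}.

\subsection{A criterion for surjectivity}
The single set $\Lambda(P)$ settles Problem~\ref{prob} and its analog for all weights.

\begin{theorem}\label{thm:criterion}
The set $\Lambda(P)$ is a union of finitely many disjoint closed intervals $[\alpha_i,\beta_i]$, some of which may be points. For any weight $\omega$, the operator $P(D):\Ew(\R^n)\to\Ew(\R^n)$ is surjective if and only if, for every $i$,
\[
\omega(t)=O(t^{\alpha_i})\qquad\text{or}\qquad t^{\beta_i}=o(\omega(t))\qquad (t\to\infty).
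\]
In particular, $P(D)$ fails to be surjective on $\Gamma^s(\R^n)$ if and only if $\alpha_i<1/s\le\beta_i$ for some $i$.
\end{theorem}

\begin{remark}
An isolated point $\sigma$ of $\Lambda(P)$ has no effect on Gevrey classes. It matters only for weights such that $\omega(t)/t^\sigma$ is unbounded without tending to infinity. For the operator~\eqref{braun}, Braun's result says that $[1/6,1/2]$ is the only component of positive length.
\end{remark}

The criterion also decides when solutions can be chosen to depend on a parameter in the same class. In that case there is only one threshold.

\begin{corollary}\label{cor:parameter}
Let $\lambda:=\max(\Lambda(P)\cup\{0\})$. Then $P(D)$, acting on the first $n$ variables, is surjective on $\Ew(\R^{n+1})$ if and only if $t^{\lambda}=o(\omega(t))$.
\end{corollary}

\subsection{Bounding and computing the thresholds}
Our second result describes the sets $\Lambda(P)$ completely.

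\begin{theorem}\label{thm:structure}
\leavevmode
\begin{enumerate}
\item The numbers $\alpha_i,\beta_i$ are rational, with denominators at most $(2m)^{O(n)}$.
\item If $P$ has coefficients in $\mathbb{Z}[i]$, then $\Lambda(P)$ can be computed with $(2m)^{O(n^3N)}$ arithmetic operations and comparisons, where $N=\binom{m+n}{n}$ is the number of coefficients of $P$.
\item Every finite union of closed subintervals of $[0,1]$ with rational endpoints equals $\Lambda(P)$ for some $P$ in three variables.
\end{enumerate}
\end{theorem}

Combining the two theorems gives the following.

\begin{corollary}
A set $S\subset(1,\infty)$ is the set of Gevrey indices at which some operator $P(D)$ fails to be surjective if and only if $S$ is a finite union of sets $[a,b)\cap(1,\infty)$, with $a\in\mathbb{Q}$ and $b\in\mathbb{Q}\cup\{\infty\}$.
\end{corollary}

\subsection{Outline of the proofs}
Rescaling $P$ by the factor $\omega(x)$ around real points $x\to\infty$ produces a compact family $\K$ of polynomials. We show that the estimate of Braun, Meise and Vogt holds exactly when no blow-up of $\K$ is defective.

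The main step is a uniform radial estimate, Proposition~\ref{prop:radial}. It says that a plurisubharmonic function on $V(Q)$, $Q\in\K$, which vanishes at the real points decays linearly towards the origin. Its proof has three parts.
\begin{itemize}
\item The Newton polygon divides the scales into boundedly many ranges, on each of which $V(Q)$ is close to one cone.
\item Near a real regular point of such a cone, all sheets of $V(Q)$ are real. This gives linear decay along a family of complex lines.
\item A Liouville theorem spreads the decay from these lines to the whole cone.
\end{itemize}
The singular locus of the cone never has to be analyzed. This is why the argument works in every dimension.

We then eliminate the center $x$ and keep only $|x|$ and $r$. This leaves semi-algebraic subsets of the plane, and the leading Puiseux exponents of their boundary curves are the thresholds.

Section~\ref{sec:prior} reviews earlier work, and Section~\ref{sec:background} collects the results that we use. The radial estimate is proved in Section~\ref{sec:radial}, and the main theorems in Section~\ref{sec:proofs}. Section~\ref{sec:conclusion} lists some remaining questions.

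\section{Prior and related work}\label{sec:prior}

\subsection{Surjectivity}
H\"ormander~\cite{H73} characterized surjectivity on real analytic functions by a Phragm\'en--Lindel\"of condition on the zero set of the principal symbol. On Gevrey classes the lower order terms also matter. Cattabriga~\cite{C81,C83} and Zampieri~\cite{Z86} gave sufficient conditions. Braun, Meise and Vogt~\cite{BMV94} found the necessary and sufficient Phragm\'en--Lindel\"of condition quoted in Proposition~\ref{prop:BMV}, and they evaluated it in two variables. Braun treated the example~\eqref{braun} in~\cite{B93}, and derived geometric consequences for homogeneous symbols in~\cite{B95}. Langenbruch~\cite{L96} gave a different characterization, in terms of fundamental solutions. Neither characterization is a finite test on the coefficients of $P$.

\subsection{Limit varieties}
The idea that such conditions force a variety to have many real points is due to H\"ormander~\cite{H73}. It appears as the dimension condition of Meise, Taylor and Vogt~\cite{MTV98}. Braun, Meise and Taylor introduced limit varieties along real curves. They used them to characterize the local Phragm\'en--Lindel\"of condition for curves and for surfaces in $\C^3$~\cite{BMT04,BMT11}, and the existence of continuous linear right inverses in three variables~\cite{BMT05,BMT06}. Their conditions are necessary in all dimensions, but their sufficiency proofs are confined to curves and surfaces. The limits in Definition~\ref{def:Lambda} are a version of their limit varieties.

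\subsection{Techniques}
For algebraic surfaces, hyperbolicity is deduced from conditions on limit varieties in~\cite{BMT06}. Lemma~\ref{lem:sheets} is a statement of that kind in all dimensions. Passing from a non-pluripolar family of complex lines to a whole cone is an idea of Sibony and Wong~\cite{SW80}, which was applied to radial estimates in~\cite{MTV98,BMT03}. We bound Puiseux exponents through the degrees produced by quantifier elimination. Basu and Mohammad-Nezhad~\cite{BM23} use the same method to bound the ramification index of the central path in semi-definite optimization.

\section{Background}\label{sec:background}

\subsection{Real algebraic geometry}
We need the effective form of the Tarski--Seidenberg theorem.

\begin{proposition}[Theorems 14.14 and 14.16 in~\cite{BPR06}]\label{prop:QE}
Consider a formula over $\R$ with quantifier blocks of sizes $k_1,\dots,k_w$, involving $p$ polynomials of degree at most $d\ge2$. It is equivalent to a quantifier-free formula whose polynomials have degree $d^{O(k_1)\cdots O(k_w)}$. If it has no free variables, its truth can be decided with $p^{(k_1+1)\cdots(k_w+1)}d^{O(k_1)\cdots O(k_w)}$ operations in the ring generated by the coefficients.
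\end{proposition}

\begin{notation}\label{not:cells}
Let $E\subset(0,\infty)^2$, with coordinates $(R,r)$, be defined by a quantifier-free formula with polynomials of degree at most $d$. By cylindrical decomposition, for large $R$ the set $E$ is a finite union of \emph{cells}. A cell is a band $g_1(R)<r<g_2(R)$ or a graph $r=g_1(R)=g_2(R)$. Here each $g_i$ is $0$, $+\infty$, or a positive continuous root of one of the polynomials.

By the Newton--Puiseux theorem, such a root satisfies $g_i(R)\sim cR^{e_i}$ with $c>0$. Since two monomials must have the same order along it, $e_i$ lies in the finite set
\[
\mathcal F_d:=\{a/b\mid a,b\in\mathbb Z,\ |a|\le d,\ 1\le b\le d\}.
\]
We set $e_1=-\infty$ if $g_1=0$, and $e_2=+\infty$ if $g_2=+\infty$. The finite limit points of $\log r/\log R$ on the cell, as $R\to\infty$, form the set $[e_1,e_2]\cap\R$.
\end{notation}

\begin{lemma}\label{lem:defective}
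A polynomial $W\in\Sigma$ is defective if and only if one of its irreducible factors is. If $W$ is not defective, then each irreducible factor is a constant multiple of a real polynomial. If $W$ is defective, then some polynomial $G$ of degree at most $m$ vanishes on $V(W)\cap\R^n$ but not on $V(W)$.
\end{lemma}

\begin{proof}
The Zariski closure of a finite union is the union of the closures, which gives the first claim. Let $h$ be an irreducible factor. If $h$ is not proportional to a real polynomial, let $G_1$ be the polynomial with the conjugate coefficients. It vanishes on the real zeros of $h$ and is not divisible by $h$, so $h$ is defective.

If $h$ is real and defective, then all its real zeros are singular, by the implicit function theorem. In this case let $G_1$ be a nonzero partial derivative of $h$. In both cases we take for $G$ the product of $G_1$ and the other distinct irreducible factors of $W$.
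\end{proof}

\subsection{Plurisubharmonic functions on hypersurfaces}
Regular points always refer to the reduced variety. A function $u:V(Q)\to[-\infty,\infty)$ is \emph{plurisubharmonic} (psh) if it is locally bounded above, is psh at the regular points, and equals at each singular point its upper limit over the regular points.

Suppose that $U\subset\C^{n-1}$ is a domain and $\Delta\subset\C$ is a disc, and that $Q$ has zeros in $U\times\Delta$ but none on $U\times\partial\Delta$. Then the \emph{fiber maximum}
\begin{equation}\label{eq:fibermax}
\varphi(z'):=\max\{u(z',w)\mid w\in\Delta,\ Q(z',w)=0\}
\end{equation}
is psh on $U$, see~\cite[Section~4]{H73}. Indeed, it is psh off the branch locus, and on the branch locus it equals its upper limit from the complement.

\begin{lemma}\label{lem:limit}
Let $Q_j\to Q$ in $\Sigma$. Let $u_j\ge0$ be psh on $V(Q_j)$ and uniformly bounded on bounded sets. Then the upper limit
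\[
u(z):=\limsup_{j\to\infty,\ V(Q_j)\ni\zeta\to z}u_j(\zeta)
\]
is psh on $V(Q)$.
\end{lemma}

\begin{proof}
The function $u$ is upper semicontinuous. Fix $z_0\in V(Q)$. Choose linear coordinates and a neighborhood $U\times\Delta$ of $z_0$ as above, such that $z_0$ is the only zero of $Q$ in $\{z_0'\}\times\overline\Delta$. For large $j$, the fiber maxima $\varphi_j$ of $u_j$ are psh on $U$. The fiber maximum $\varphi$ of $u$ is the decreasing limit of the upper regularizations of $\sup_{j\ge k}\varphi_j$. Hence $\varphi$ is psh.

If $z_0$ is regular, we can arrange that $V(Q)$ is a graph over $U$, so $u$ is psh near $z_0$. In general, $u(z_0)=\varphi(z_0')$ is the upper limit of $\varphi$ outside the projection of the singular locus. Thus it is the upper limit of $u$ over the regular points.
\end{proof}

We also use a standard bound for harmonic measure. If $\psi\le1$ is subharmonic on the half disc $\{|\zeta|<1,\ \im\zeta>0\}$, and its upper limits on the diameter are at most $0$, then
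\begin{equation}\label{eq:halfdisc}
\psi(\zeta)\le\tfrac4\pi\arctan|\zeta|\le2|\zeta| .
\end{equation}

\subsection{The Phragm\'en--Lindel\"of condition}
Every weight satisfies
\begin{equation}\label{eq:slow}
\omega(t)=o(t),\qquad \frac{\omega(t')}{\omega(t)}\to1\quad\text{as } t\to\infty \text{ and } \frac{t'}{t}\to1 .
\end{equation}
The first relation follows from monotonicity and the integral condition. For the second, convexity and the doubling condition give $0\le\phi(\tau+h)-\phi(\tau)\le Ch\,\phi(\tau)$ for $0\le h\le\log2$ and large $\tau$.

\begin{proposition}[Braun, Meise and Vogt~\cite{BMV94}]\label{prop:BMV}
The operator $P(D)$ is surjective on $\Ew(\R^n)$ if and only if the following holds. For every $\mu>0$ there are $k,\delta>0$ such that, for all $L,\varepsilon>0$, there are $\delta',C>0$ for which every psh function $u$ on $V(P)$ with
\begin{align}
u(z)&\le\mu|\im z|+\delta\,\omega(z),\label{PLa}\\
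u(z)&\le L|\im z|+\delta'\omega(z)\label{PLb}
\end{align}
on $V(P)$ also satisfies
\begin{equation}\label{PLc}
u(z)\le k|\im z|+\varepsilon\,\omega(z)+C,\qquad z\in V(P).
\end{equation}
\end{proposition}

The condition is invariant under $z\mapsto-z$, so the sign convention for the symbol plays no role.

\section{A uniform radial estimate}\label{sec:radial}
In this section, $\K\subset\Sigma$ is a compact set such that $Q_{x,1}\in\K$ for all $Q\in\K$ and $x\in\R^n$. A \emph{blow-up} of $\K$ is a limit of $(Q_j)_{0,t_j}$ with $Q_j\in\K$ and $t_j\to0$. The set $\B$ of blow-ups is closed. It contains $W_{x,r}$ for all $W\in\B$, $x\in\R^n$ and $r>0$.

\begin{assumption}\label{ass:B}
In this section, no element of $\B$ is defective.
\end{assumption}

For a psh function $u\ge0$ on $V(Q)$, let $M(u,r)$ be its maximum on $\{|z|\le r\}$. If $V(Q)$ does not meet this ball, we set $M(u,r)=0$.

\begin{proposition}\label{prop:radial}
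There is a constant $A$ with the following property. If $Q\in\K$, and $u\ge0$ is psh on $V(Q)$ and vanishes on $V(Q)\cap\R^n$, then
\[
M(u,r)\le A\,r\,M(u,1),\qquad 0<r\le1 .
\]
\end{proposition}

\subsection{The Newton polygon of scales}
We write $a_j\ll b_j$ if $a_j/b_j\to0$.

\begin{lemma}\label{lem:newton}
Let $Q_j\to W_0$ in $\Sigma$, and let $0<r_j\ll1$. After passing to a subsequence, there are scales
\[
1=\rho^0_j\gg\rho^1_j\gg\dots\gg\rho^l_j=r_j
\]
and homogeneous polynomials $H_1,\dots,H_l\in\Sigma$ such that, for $1\le i\le l$:
\begin{enumerate}
\item $(Q_j)_{0,\rho^i_j}$ converges to a polynomial $W_i$;
\item $(Q_j)_{0,s_j}\to H_i$ whenever $\rho_j^i\ll s_j\ll\rho_j^{i-1}$;
\item the lowest homogeneous part of $W_{i-1}$ and the highest homogeneous part of $W_i$ are multiples of $H_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be the order of $W_0$ at the origin, and let $H_1$ be its normalized part of degree $q$. Let $a_{j\nu}$ be the norm of the part of degree $\nu$ of $Q_j$. Then $a_{j\nu}\to0$ for $\nu<q$, so
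\[
\rho_j:=\max\Big(r_j,\ \max_{\nu<q}a_{j\nu}^{1/(q-\nu)}\Big)\to0 .
\]
If $\rho_j\ll s_j\ll1$, then $s_j^{-q}Q_j(s_jz)$ tends to the part of degree $q$ of $W_0$. If $s_j$ is comparable to $\rho_j$, these polynomials are bounded. A subsequence then tends to a polynomial of degree $q$ with that same highest part.

If $\rho_j/r_j$ is bounded along a subsequence, take $\rho_j^1=r_j$ and stop. Otherwise take $\rho^1_j=\rho_j\gg r_j$. Then the maximum defining $\rho_j$ is attained at some $\nu<q$, so $W_1$ has order less than $q$. We repeat the construction with $(Q_j)_{0,\rho_j}$ and $r_j/\rho_j$. The order decreases each time, so the process ends.
\end{proof}

\subsection{Real sheets near regular points}

\begin{lemma}\label{lem:flat}
Let $\ell\neq0$ be a real linear form. If the highest homogeneous part of $W\in\B$ is a multiple of $\ell^q$, then $W$ is a polynomial in $\ell$.
\end{lemma}

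\begin{proof}
Choose real linear coordinates $(x,y)$ with $y=\ell$. Up to a constant factor,
\[
W=y^q+\sum_{k=1}^q a_k(x)y^{q-k},\qquad \deg a_k<k .
\]
Suppose that some $a_k$ is not constant. Then $\gamma:=\max_k(\deg a_k)/k$ lies in $(0,1)$. Let $b_k$ be the part of degree $k\gamma$ of $a_k$, which is zero if $k\gamma$ is not an integer. Choose $\xi\in\R^{n-1}$ such that some $b_k(\xi)$ is nonzero. As $t\to+\infty$,
\[
t^{-\gamma q}\,W(t\xi+t^\gamma x,\ t^\gamma y)\ \longrightarrow\ w_\xi(y):=y^q+\sum_{k=1}^q b_k(\xi)y^{q-k}.
\]
Hence $w_\xi$ and $w_{-\xi}$ are multiples of elements of $\B$. By Assumption~\ref{ass:B}, both have only real roots.

On the other hand, $b_k(-\xi)=e^{i\pi\gamma k}b_k(\xi)$. So the roots of $w_{-\xi}$ are those of $w_\xi$ multiplied by the non-real number $e^{i\pi\gamma}$. Since $w_\xi$ has a nonzero root, this is a contradiction.
\end{proof}

\begin{lemma}\label{lem:sheets}
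Let $Q_j\in\K$ and $t_j\to0$, and suppose that $S_j:=(Q_j)_{0,t_j}\to H$. Let $\eta$ be a real regular point of $V(H)$, and let $e\in\R^n$ be a unit vector that is not tangent to $V(H)$ at $\eta$. If $z_j\in V(S_j)$, $z_j\to\eta$ and $\im z_j\in\R e$, then $z_j$ is real for all large $j$.
\end{lemma}

\begin{proof}
Otherwise, we may assume that $r_j:=|\im z_j|>0$ for all $j$. Put $x_j=\re z_j$, and apply Lemma~\ref{lem:newton} to $(S_j)_{x_j,1}\to W_0=H_{\eta,1}$ and to $r_j$. Since $\K$ is invariant under real translations, all the $W_i$ belong to $\B$.

By Lemma~\ref{lem:defective}, the tangent hyperplane at $\eta$ is the kernel of a real linear form $\ell$. The lowest part of $W_0$ is a multiple of a power of $\ell$. Hence so is the highest part of $W_1$, and $W_1\in\C[\ell]$ by Lemma~\ref{lem:flat}. Then the lowest part of $W_1$ is again a multiple of a power of $\ell$. By induction, $W_l\in\C[\ell]$.

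But $W_l=\lim (S_j)_{x_j,r_j}$ vanishes at $ie$ or at $-ie$. So it has a factor $\ell\mp i\ell(e)$ with $\ell(e)\neq0$. This factor is defective, contrary to Assumption~\ref{ass:B}.
\end{proof}

\subsection{A Liouville theorem on cones}
Let $H$ be a non-constant homogeneous polynomial, and let $T$ be an irreducible component of $V(H)$. We denote by $T^\circ$ the set of nonzero points of $T$ that are regular on $V(H)$. It is a connected smooth quasi-projective variety, invariant under $\C^*$.

\begin{lemma}\label{lem:liouville}
Let $v$ be psh on $V(H)$, and let $Y\subset T^\circ$ be non-pluripolar. If $\limsup_{|\zeta|\to\infty}v(\zeta\eta)\le0$ for every $\eta\in Y$, then $v\le0$ on $T^\circ$.
\end{lemma}

\begin{proof}
The function $\Phi(z,\zeta)=v(\zeta z)$ is psh on $T^\circ\times\C^*$ and locally bounded above near $\zeta=0$. So it extends to a psh function on $T^\circ\times\C$. By the maximum principle, $\Phi\le0$ on $Y\times\C$.

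Fix $c>0$ larger than the maximum of $v$ on $\{|z|\le1\}$. The function $\max_\vartheta\Phi(z,e^{i\vartheta}\zeta)$ is psh and increases with $|\zeta|$. The set where it is less than $c$ therefore has the form $\{|\zeta|<\rho(z)\}$, with $\rho(z)\ge1/|z|$. Over each coordinate ball this is a pseudoconvex Hartogs domain, so $-\log\rho$ is psh on $T^\circ$.

Since $-\log\rho=-\infty$ on $Y$, it equals $-\infty$ everywhere. Thus $v<c$ on $T^\circ$. A psh function on $T^\circ$ that is bounded above extends to a smooth compactification, and so it is constant. By hypothesis, this constant is at most $0$.
\end{proof}

\subsection{Proof of the radial estimate}

\begin{proof}[Proof of Proposition~\ref{prop:radial}]
Suppose that the statement is false. Then there are $Q_j$, $u_j$ and $r_j$ such that $g_j(r):=M(u_j,r)/r$ satisfies $g_j(r_j)>j\,g_j(1)$. By monotonicity of $M$,
\begin{equation}\label{eq:mono}
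g_j(a)\le(b/a)\,g_j(b)\qquad\text{for } a\le b .
\end{equation}
Hence $r_j\to0$, and $g_j>0$ on $[r_j,1]$.

\emph{Step 1: reduction to one cone.}
We may assume that $Q_j$ converges, and we apply Lemma~\ref{lem:newton}. Along a subsequence, $g_j(\rho^i_j)/g_j(\rho_j^{i-1})\to\infty$ for some fixed $i$. Put $H=H_i$, $a_j=\lambda_j\rho^i_j$ and $b_j=\rho_j^{i-1}/\lambda_j$, where $\lambda_j\to\infty$. If $\lambda_j$ grows slowly enough, then $a_j<b_j\to0$, and by~\eqref{eq:mono} and Lemma~\ref{lem:newton},
\begin{equation}\label{eq:cone}
\frac{g_j(a_j)}{g_j(b_j)}\to\infty,\qquad \sup_{a_j\le s\le b_j}\|(Q_j)_{0,s}-H\|\to0 .
\end{equation}
In particular, $H\in\B$.

Let $s_j$ maximize the upper semicontinuous function $g_j$ on $[a_j,b_j]$. Then $\varepsilon_j:=g_j(b_j)/g_j(s_j)\to0$, and $B_j:=b_j/s_j\to\infty$ by~\eqref{eq:mono}. On the zero set of $S_j:=(Q_j)_{0,s_j}$, define $v_j(z):=u_j(s_jz)/M(u_j,s_j)$. Then
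\begin{equation}\label{eq:growth}
M(v_j,1)=1,\qquad M(v_j,r)\le r\quad(1\le r\le B_j),\qquad M(v_j,B_j)=\varepsilon_jB_j .
\end{equation}
By Lemma~\ref{lem:limit}, the upper limit $v$ of the $v_j$ is psh on $V(H)$. It is at least $1$ at some point, so in particular $H$ is not constant. We reach a contradiction by showing that $v\le0$ on $T^\circ$ for each component $T$ of $V(H)$.

\emph{Step 2: a family of complex lines.}
Since $H$ is not defective, $T^\circ$ contains a real point of norm $1/2$, and the tangent hyperplane there is real. Choose real orthonormal coordinates $(\xi,w)$ in which this hyperplane is $w=0$. The point is then of the form $(\xi_0,0)$.

Choose a small ball $U\subset\C^{n-1}$ about $\xi_0$ and a small disc $\Delta$ about $0$ with the following properties. The set $\overline U\times\overline\Delta$ lies in the unit ball. Its intersection with $V(H)$ lies in $T^\circ$ and is the graph of a function $h:\overline U\to\Delta$, holomorphic near $\overline U$. The function $h$ is real at real points, because $V(H)$ is invariant under conjugation. The set $Y:=\{(\xi,h(\xi))\mid\xi\in U\cap\R^{n-1}\}$ is not pluripolar in $T^\circ$.

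Let $\zeta\in\C$ with $1\le|\zeta|\le B_j$. By~\eqref{eq:cone} and the homogeneity of $H$, the zeros of $(\xi,w)\mapsto S_j(\zeta\xi,\zeta w)$ in $\overline U\times\overline\Delta$ tend to the graph of $h$, uniformly in $\zeta$. For large $j$ we can therefore define
\[
\varphi_j(\xi,\zeta):=\max\{v_j(\zeta\xi,\zeta w)\mid w\in\Delta,\ S_j(\zeta\xi,\zeta w)=0\}.
\]
This is a fiber maximum~\eqref{eq:fibermax} of the pullback of $v_j$ by a submersion. So it is psh on $U\times\{1<|\zeta|<B_j\}$, and it is upper semicontinuous up to the two circles. By~\eqref{eq:growth}, we have $\varphi_j\le|\zeta|$ everywhere, and $\varphi_j\le\varepsilon_jB_j$ for $|\zeta|=B_j$.

For large $j$, all the roots $w\in\Delta$ are real whenever $\xi$ and $\zeta$ are real. Indeed, consider a sequence of exceptions $(\xi_j,w_j,\zeta_j)$. After passing to a subsequence, it contradicts Lemma~\ref{lem:sheets} with $t_j=|\zeta_j|s_j$ and $z_j=\operatorname{sign}(\zeta_j)(\xi_j,w_j)$. Consequently $\varphi_j(\xi,\zeta)=0$ for real $\xi$ and $\zeta$.

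\emph{Step 3: decay along the lines.}
Fix a real $\xi\in U$. On each half annulus, we compare $\varphi_j(\xi,\cdot)$ with the harmonic measures of the two semicircles. Applying~\eqref{eq:halfdisc} to them, in the variables $\zeta/B_j$ and $1/\zeta$, we get
\[
\varphi_j(\xi,\zeta)\le2\varepsilon_j|\zeta|+2/|\zeta| .
\]
Now let $\xi$ be a complex point near a given real point of $U$. Apply~\eqref{eq:halfdisc} on the complex line through $\re\xi$ in the direction $\im\xi$, using $\varphi_j\le|\zeta|$. This gives
\[
\varphi_j(\xi,\zeta)\le2\varepsilon_j|\zeta|+2/|\zeta|+C|\zeta|\,|\im\xi|,
\]
with $C$ independent of $j$. Passing to the upper limit with $\zeta$ fixed, we obtain $v(\zeta\eta)\le2/|\zeta|$ for all $\eta\in Y$ and $|\zeta|>1$.

By Lemma~\ref{lem:liouville}, $v\le0$ on $T^\circ$. This holds for every component $T$, so $v\le0$ on $V(H)$. This contradicts Step~1.
\end{proof}

\section{From the Phragm\'en--Lindel\"of condition to defect exponents}\label{sec:proofs}

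\subsection{Blow-ups at the scale of the weight}
Let $\K_\omega$ be the set of limits of $P_{x_j,\omega(x_j)}$, where $x_j\in\R^n$ and $|x_j|\to\infty$. This set is compact. By~\eqref{eq:slow}, it is invariant under real translations. Let $\B_\omega$ be its set of blow-ups. For $W\in\Sigma$ and $\theta>0$, put
\[
E(W,\theta):=\big\{(R,r)\in(0,\infty)^2\ \big|\ \exists x\in\R^n:\ |x|=R,\ \|P_{x,r}-W\|<\theta\big\}.
\]
From the definitions, $W\in\B_\omega$ if and only if the following holds for every $\theta>0$:
\begin{equation}\label{eq:member}
\begin{gathered}
\text{there are arbitrarily small $t>0$ such that}\\
\text{$(R,t\,\omega(R))\in E(W,\theta)$ for arbitrarily large $R$.}
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:PL}
The operator $P(D)$ is surjective on $\Ew(\R^n)$ if and only if no element of $\B_\omega$ is defective.
\end{proposition}

\begin{proof}
Suppose first that no element of $\B_\omega$ is defective. Let $A$ be the constant of Proposition~\ref{prop:radial} for $\K_\omega$. Given $\mu$, we verify the condition of Proposition~\ref{prop:BMV} with $\delta=1$ and $k=A(\mu+1)+\mu+2$.

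Assume that it fails for some $L$ and $\varepsilon$. Then there are psh functions $u_j$ satisfying~\eqref{PLa}, and~\eqref{PLb} with $\delta'=1/j$, and points $z_j=x_j+iy_j\in V(P)$, such that
\[
u_j(z_j)>k|y_j|+\varepsilon\,\omega(z_j)+j .
\]
Comparison with~\eqref{PLa} gives $2|y_j|+j<\omega(z_j)$. By~\eqref{eq:slow}, $|x_j|\to\infty$ and $r_j:=\omega(x_j)\sim\omega(z_j)$. Along a subsequence, $P_{x_j,r_j}\to Q\in\K_\omega$ and $y_j/r_j\to y$, with $|y|\le1/2$.

Let $v$ be the upper limit of the functions $\max(0,u_j(x_j+r_jz))/r_j$. By Lemma~\ref{lem:limit} and~\eqref{eq:slow}, it is psh on $V(Q)$, and
\[
0\le v(z)\le\min\big(\mu|\im z|+1,\ L|\im z|\big),\qquad v(iy)\ge k|y|+\varepsilon .
\]
So $v$ vanishes at the real points, and $y\neq0$. Proposition~\ref{prop:radial} gives $v(iy)\le A(\mu+1)|y|$, a contradiction.

Conversely, suppose that $P(D)$ is surjective and that $W\in\B_\omega$ is defective. Let $k$ and $\delta$ correspond to $\mu=1$ in Proposition~\ref{prop:BMV}. Take $G$ from Lemma~\ref{lem:defective} and $z_0\in V(W)$ with $G(z_0)\ne0$. Define the entire function
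\[
f(z):=c\,G(z)\prod_{\nu=1}^n\Big(\frac{\sin\tau z_\nu}{\tau z_\nu}\Big)^{m+1}.
\]
Here $\tau>0$ is so small that $\tau(m+1)\sqrt n\le1$ and $\tau|z_0|<\pi$. The constant $c$ is so large that $\log|f(z_0)|>k|\im z_0|+2$. We have $|f(z)|=O\big(e^{|\im z|}/(1+|z|)\big)$. So there are $C_0,\rho>0$ such that
\begin{equation}\label{eq:f}
\log|f(z)|\le|\im z|+C_0\ \text{ for all } z,\qquad \log|f(z)|\le|\im z|\ \text{ for }|z|\ge\rho .
\end{equation}

The function $f$ vanishes at the real zeros of $W$. By compactness and Hurwitz's theorem, there are $\kappa,\theta>0$ such that every $Q\in\Sigma$ with $\|Q-W\|<\theta$ has the following two properties:
\begin{itemize}
\item $|f(z)|\le1$ for all $z\in V(Q)$ with $|z|\le\rho$ and $|\im z|\le\kappa$;
\item $Q$ has a zero $z$ with $|z-z_0|\le1$ and $\log|f(z)|>k|\im z|+2$.
\end{itemize}
By the first property and~\eqref{eq:f}, $\log|f(z)|\le L|\im z|$ on $V(Q)$, where $L=1+C_0/\kappa$.

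By~\eqref{eq:member}, there are $0<t\le\delta/(2C_0)$ and real points $x_j\to\infty$ such that $\|P_{x_j,r_j}-W\|<\theta$ for $r_j=t\,\omega(x_j)$. Put
\[
u_j(z):=\lfloor r_j\rfloor\log\big|f\big((z-x_j)/r_j\big)\big| .
\]
On $V(P)$, these functions satisfy~\eqref{PLb} for every $\delta'>0$. By~\eqref{eq:f} and~\eqref{eq:slow}, they satisfy~\eqref{PLa} for large $j$. The second property provides points $z_j\in V(P)$ with $|z_j-x_j|=O(r_j)$ and
\[
u_j(z_j)\ge k|\im z_j|+2t\,\omega(x_j)-O(1).
\]
Since $\omega(z_j)\sim\omega(x_j)\to\infty$, this contradicts~\eqref{PLc} with $\varepsilon=t$.
\end{proof}

\subsection{Puiseux exponents at infinity}
The condition $(R,r)\in E(W,\theta)$ says that there are $x\in\R^n$ and $\nu>0$ with
\begin{equation}\label{eq:formula}
|x|^2=R^2,\qquad \nu^2=\|P(x+r\,\cdot)\|^2,\qquad \|P(x+r\,\cdot)-\nu W\|^2<\theta^2\nu^2 .
\end{equation}
This formula has one block of $n+1$ variables and degree at most $2m$. By Proposition~\ref{prop:QE}, Notation~\ref{not:cells} applies to $E(W,\theta)$ with an integer $d=(2m)^{O(n)}$ that does not depend on $W$ or $\theta$.

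Let $\Lambda_{W,\theta}$ be the union of the sets $[e_1,e_2]\cap\R$ over the cells of $E(W,\theta)$. Let $\Lambda_W$ be the set of all $\sigma\in\R$ for which there are sequences as in~\eqref{eq:exponent}. A diagonal argument shows that $\Lambda_W=\bigcap_{\theta>0}\Lambda_{W,\theta}$. The sets $\Lambda_{W,\theta}$ shrink as $\theta$ decreases. They have only finitely many possible values, since their endpoints lie in $\mathcal F_d$. Therefore
\begin{equation}\label{eq:stable}
\Lambda_W=\Lambda_{W,\theta}\ \text{ for small }\theta,\qquad \Lambda(P)=\bigcup_{W\text{ defective}}\Lambda_W\cap[0,1],
\end{equation}
and only finitely many distinct sets occur in this union.

We say that $\omega$ \emph{meets} an interval $[\alpha,\beta]\subset[0,1]$ if
\[
\limsup_{t\to\infty}\frac{\omega(t)}{t^\alpha}=\infty\qquad\text{and}\qquad\liminf_{t\to\infty}\frac{\omega(t)}{t^\beta}<\infty .
\]
This is the negation of the alternative in Theorem~\ref{thm:criterion}.

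\begin{lemma}\label{lem:intervals}
A weight meets a component of a finite union of closed intervals in $[0,1]$ if and only if it meets one of these intervals.
\end{lemma}

\begin{proof}
A weight that meets an interval meets every larger one. Conversely, suppose that $\omega$ meets the component $[\alpha,\beta]$. Consider the given intervals $[a,b]\subset[\alpha,\beta]$ with $\limsup\omega(t)/t^{a}=\infty$. There is at least one, namely one with $a=\alpha$. Choose one with $b$ maximal.

If $\omega$ does not meet it, then $\omega(t)/t^{b}\to\infty$, and so $b<\beta$. Hence one of the given intervals $[a',b']$ satisfies $a'\le b<b'$. This contradicts the maximality of $b$.
\end{proof}

\begin{lemma}\label{lem:cell}
For $W\in\Sigma$, we have $W\in\B_\omega$ if and only if $\omega$ meets a component of $\Lambda_W\cap[0,1]$.
\end{lemma}

\begin{proof}
Condition~\eqref{eq:member} holds for $E(W,\theta)$ if and only if it holds for one of its finitely many cells. Consider a cell with boundary functions $g_1,g_2$ and exponents $e_1,e_2$. We claim that~\eqref{eq:member} holds for this cell if and only if
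\begin{equation}\label{eq:cellcond}
\liminf_{R\to\infty}\frac{g_1(R)}{\omega(R)}=0\qquad\text{and}\qquad\limsup_{R\to\infty}\frac{g_2(R)}{\omega(R)}>0 .
\end{equation}
Necessity is clear. If~\eqref{eq:cellcond} holds and $t$ is small, then each of the inequalities $t\,\omega(R)>g_1(R)$ and $t\,\omega(R)<g_2(R)$ holds for arbitrarily large $R$. By continuity, the curve $r=t\,\omega(R)$ then has points in the cell with $R$ arbitrarily large. This proves the claim.

Since $\omega(R)\to\infty$ and $\omega(R)=o(R)$, condition~\eqref{eq:cellcond} says exactly that $[e_1,e_2]\cap[0,1]$ is nonempty and is met by $\omega$. It is enough to require~\eqref{eq:member} for small $\theta$. The statement now follows from~\eqref{eq:stable} and Lemma~\ref{lem:intervals}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By~\eqref{eq:stable}, the set $\Lambda(P)$ is a finite union of closed intervals. By Proposition~\ref{prop:PL} and Lemma~\ref{lem:cell}, surjectivity fails if and only if $\omega$ meets a component of $\Lambda_W\cap[0,1]$ for some defective $W$. By Lemma~\ref{lem:intervals}, this happens if and only if $\omega$ meets a component of $\Lambda(P)$. Finally, the weight $t^{1/s}$ meets $[\alpha,\beta]$ if and only if $\alpha<1/s\le\beta$.
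\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:parameter}]
Let $P^+$ denote $P$ regarded as a polynomial in $n+1$ variables. Adding a variable does not affect whether a polynomial is defective. By Theorem~\ref{thm:criterion}, it suffices to show that $\Lambda(P^+)\cap(0,1]=(0,\lambda]$.

If $0<\sigma\le\lambda$, take sequences as in~\eqref{eq:exponent} with exponent $\lambda$, and append to $x_j$ the coordinate $r_j^{1/\sigma}$. This shows that $\sigma\in\Lambda(P^+)$.

Conversely, let $\sigma>0$ be a defect exponent of $P^+$, given by centers $(x_j,y_j)$, radii $r_j\to\infty$ and a limit $W$. If $|x_j|>r_j$ infinitely often, then $\log r_j/\log|x_j|$ has a limit point in $[\sigma,1]$, and so $\lambda\ge\sigma$. Otherwise $W$ is a multiple of a real translate of the principal part of $P$. The principal part is then defective. The radii $j$ and centers $(j,0,\dots,0)$ show that $\lambda=1$.
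\end{proof}

\subsection{Computation and realization}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
(1) By~\eqref{eq:stable}, the endpoints lie in $\mathcal F_d$, where $d=(2m)^{O(n)}$.

(2) It suffices to decide whether $\sigma\in\Lambda(P)$ when $\sigma$ is an element of $\mathcal F_d\cap[0,1]$, or the midpoint of two consecutive elements. Put $h=1/(4d^2)$. Distinct elements of $\mathcal F_d$ differ by at least $4h$. So, for such $\sigma$, the closed set $\Lambda_W$ contains $\sigma$ as soon as it intersects $[\sigma-h,\sigma+h]$.

By Lemma~\ref{lem:defective}, it follows that $\sigma\in\Lambda(P)$ if and only if there are $W\in\Sigma$, a polynomial $G$ of degree at most $m$, and $z\in\C^n$ such that:
\begin{itemize}
\item $W(z)=0$ and $G(z)\ne0$;
\item every real zero of $W$ is a zero of $G$;
\item for every $\theta>0$, the system~\eqref{eq:formula} has a solution with $\nu>0$, $R>1/\theta$ and $R^{\sigma-h}\le r\le R^{\sigma+h}$.
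\end{itemize}
This is a sentence with three quantifier blocks, of sizes $O(N)$, $O(n)$ and $O(n)$. It involves $O(1)$ polynomials of degree $(2m)^{O(n)}$. By Proposition~\ref{prop:QE}, it can be decided with $(2m)^{O(n^3N)}$ operations. There are $O(d^2)$ such sentences.

(3) A product is defective if and only if one of its factors is. Passing to subsequences, we get $\Lambda(P_1P_2)=\Lambda(P_1)\cup\Lambda(P_2)$. Also $\Lambda(z_1)=\emptyset$. It is therefore enough to prove that, for integers $0\le a\le b\le p$ with $p\ge1$,
\[
P=z_1^{2p}+z_2^{2a}+z_3^{2b}\qquad\text{satisfies}\qquad\Lambda(P)=[a/p,\ b/p].
\]

Let $\sigma\in[a/p,b/p]$. If $b=0$, then $\sigma=0$ and $P=z_1^{2p}+2$ is defective, so we can take $x=(0,R,0)$ and $r=1$. If $b>0$, take $r=R^\sigma$ and $x=(0,R,r^{p/b})$, so that $R\le|x|\le2R$. As $R\to\infty$,
\[
r^{-2p}P(x+rz)\ \longrightarrow\ z_1^{2p}+c_1(1+c_2z_2)^{2a}+(1+c_3z_3)^{2b},\qquad c_1,c_2,c_3\in\{0,1\}.
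\]
The real zeros of the limit lie on a line, so the limit is defective. Thus $\sigma\in\Lambda(P)$.

Conversely, consider sequences as in~\eqref{eq:exponent} with $\sigma\in[0,1]$ and an arbitrary limit $W$. If $\sigma>b/p$, the last two terms of $P(x_j+r_jz)$ have norm $o(r_j^{2p})$, while the first has norm at least $r_j^{2p}$. So $W$ is a power of a real affine function of $z_1$, and it is not defective.

If $\sigma<a/p$, then $a\ge1$ and $P(x_j)\ge c|x_j|^{2a}$ for large $j$, with $c>0$. Hence $r_j=o(P(x_j)^{1/(2q)})$ for each $q\in\{a,b,p\}$. The coordinate of $x_j$ that carries the exponent $2q$ has modulus at most $P(x_j)^{1/(2q)}$. It follows that $P(x_j+r_jz)/P(x_j)\to1$. So $W$ is constant, and again it is not defective.
\end{proof}

\section{Concluding remarks and future research}\label{sec:conclusion}
We have shown that the surjectivity of $P(D)$ on all non-quasianalytic Roumieu classes on $\R^n$ is governed by finitely many computable rational numbers. They are the endpoints of the ranges of scales at which the rescaled symbol has a limit with too few real zeros.

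Our results concern a single equation on the whole space. On a proper convex open set, the term $|\im z|$ is replaced by support functions. The constant $A$ in Proposition~\ref{prop:radial} then matters, and our compactness argument gives no value for it. We also do not know whether the denominators in Theorem~\ref{thm:structure} can really be exponential in $n$, or whether $\Lambda(P)$ can be computed with $(2m)^{n^{O(1)}}$ operations.

\end{document}
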